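\documentclass[a4paper,11pt]{article}
\usepackage[margin=0.94in]{geometry}
\usepackage{amsmath,amssymb,bm,slashed,cite,hyperref}
\def\Mpl{M_{\rm P}}
\DeclareMathOperator{\re}{Re}
\newcommand{\A}{\mathcal{A}}
\newcommand{\f}{\bm{f}}

\begin{document}

\begin{center}
{\Large\bf On the Weyl coupling of the massive Kalb-Ramond field:\\[2pt]
strong coupling, runaway modes and a no-go theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study a massive Kalb-Ramond field with all of its dimension-four couplings to the curvature present at once. We first compute the leading high-energy amplitudes in flat space-time, and find that the tensor modes become strongly coupled together with the vector modes if and only if the field couples to the Weyl tensor. The Ricci tensor coupling leaves them free at that scale. We then show that the cosmological runaway requires one Ricci-type coupling, that the Weyl coupling produces a runaway outside small black holes, and that the parity-violating couplings cause a chiral tachyonic instability in the matter era. Finally, we determine what can be cured. A single disformal transformation removes every coupling except the Weyl one. For the latter we prove a tree-level no-go theorem: local interactions and finitely many further massive particles, of any spin and not degenerate with the Kalb-Ramond particle, cannot remove the $E^6$ growth of its scattering with gravitons. They can lower its coefficient by at most a factor of two.
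\end{abstract}

\tableofcontents

\section{Introduction}

Giving a small mass to a gauge field adds new modes, whose interactions come with inverse powers of that mass. Perturbation theory then fails at a low scale, as is familiar from massive gravity \cite{Vainshtein,AGS}. It matters which modes are affected, and whether further local terms can repair the theory. Comparing the first correction to a field with its vacuum fluctuations cannot settle this, because the outcome depends on the choice of variables. Scattering amplitudes do not depend on this choice \cite{KOS}.

These questions have recently come up for fields coupled to the curvature. For the Proca field, the Ricci tensor coupling leads to runaway modes, whose gradient energy has the wrong sign \cite{Runaway}. It was argued in \cite{HellProca} that the same coupling makes gravitational waves strongly coupled, and a disformal transformation was proposed as a remedy.

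The Kalb-Ramond (KR) field \cite{KR} can also couple to the full Riemann tensor \cite{ABK}, with applications to dark matter and to gravitational parity violation \cite{KRDM,Manton}. Hell and Obata \cite{HO} examined its six couplings one at a time, using order-of-magnitude estimates. They concluded that the four couplings to the Ricci and Riemann tensors make the tensor modes strongly coupled, and they found a cosmological runaway for the parity-preserving ones. They removed the Ricci tensor couplings by disformal transformations. For the Riemann couplings they found only non-local transformations, and inferred that these couplings should vanish in a local theory. Other local remedies were not excluded. They also left open whether the parity-violating couplings are stable after inflation.

Some related results are known from amplitudes. The gravitational Compton amplitude of a particle with an anomalous quadrupole moment was studied in \cite{FM,AF}. It was noted in \cite{AF} that contact terms cannot soften the $E^4$ growth which appears for spin one at linear order in this moment. Model-independent bounds on the growth of amplitudes were developed in \cite{BH}, and were used to show that additional scalars and vectors do not improve a massive spin-2 field \cite{BHR}. For spins above two, tree-level unitarity was conjectured to require infinite towers of particles \cite{CPD}. Infinite towers are also what restores causality for non-minimal three-point couplings of massless fields \cite{CEMZ}.

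In this work we show that the non-minimal KR theory is controlled by one complex number $c$, the coefficient of the Weyl coupling. If $c=0$, the tensor modes are free at the strong coupling scale of the vector modes, in every frame, and the theory has a local completion valid up to the Planck mass. If $c\neq0$, graviton--KR scattering exceeds the tree-level unitarity bound at
\begin{equation}\label{ET}
E_T=(6\pi)^{1/6}\left(\frac{\Mpl m^2}{|c|}\right)^{1/3},
\end{equation}
where $m\ll E_T$ is the KR mass. Our main result, Eq.~\eqref{nogo}, is that the responsible growth survives arbitrary local interactions and the addition of finitely many particles of arbitrary spin. It holds at finite $m$ and $\Mpl$, and needs no assumption on causality or Regge behavior. We also give exact conditions for the runaway, and answer the question on parity violation raised in \cite{HO}.

In Section~\ref{s2} we reduce the couplings to irreducible form. Section~\ref{s3} deals with flat space-time and Section~\ref{s4} with curved backgrounds. Local completions and the no-go theorem are the subject of Section~\ref{s5}, and Section~\ref{s6} contains the discussion.

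\section{The basics of the non-minimal couplings}\label{s2}

We use the signature $(-+++)$ and the action of \cite{HO},
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left[\frac{\Mpl^2}{2}R-\frac1{12}H_{\mu\nu\rho}H^{\mu\nu\rho}-\frac{m^2}{4}B_{\mu\nu}B^{\mu\nu}+\mathcal L_{\rm nm}\right],
\end{equation}
where $H=dB$ and
\begin{equation}
\begin{split}
\mathcal L_{\rm nm}={}&-R\,B_{\mu\nu}\big(\alpha B^{\mu\nu}+\zeta\tilde B^{\mu\nu}\big)
-R^{\mu\nu}B_{\mu\rho}\big(\beta B_\nu{}^\rho+\sigma\tilde B_\nu{}^\rho\big)\\
&-\big(\gamma R^{\mu\nu\rho\sigma}+\lambda\tilde R^{\mu\nu\rho\sigma}\big)B_{\mu\nu}B_{\rho\sigma}.
\end{split}
\end{equation}
All duals are taken with $\frac12\varepsilon^{\mu\nu\rho\sigma}$. Omitting the factor $\frac12$ in $\tilde B$ only rescales $\zeta$ and $\sigma$.

Let us define the traceless tensor $T_{\mu\nu}=B_{\mu\rho}B_\nu{}^\rho-\frac14g_{\mu\nu}B_{\rho\sigma}B^{\rho\sigma}$. In four dimensions $B_{\mu\rho}\tilde B_\nu{}^\rho=\frac14g_{\mu\nu}B_{\rho\sigma}\tilde B^{\rho\sigma}$, so that $\sigma$ is in fact a Ricci scalar coupling, as noted in \cite{HMK}. In terms of the Weyl tensor $C_{\mu\nu\rho\sigma}$,
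\begin{equation}
\begin{split}
R^{\mu\nu\rho\sigma}B_{\mu\nu}B_{\rho\sigma}&=C^{\mu\nu\rho\sigma}B_{\mu\nu}B_{\rho\sigma}+2R^{\mu\nu}T_{\mu\nu}+\tfrac16RB_{\mu\nu}B^{\mu\nu},\\
\tilde R^{\mu\nu\rho\sigma}B_{\mu\nu}B_{\rho\sigma}&=C^{\mu\nu\rho\sigma}\tilde B_{\mu\nu}B_{\rho\sigma}+\tfrac16RB_{\mu\nu}\tilde B^{\mu\nu}.
\end{split}
\end{equation}

In an orthonormal frame, we collect the components of the field in the complex vector
\begin{equation}
\f=\bm{\mathcal E}+i\bm{\mathcal B},\qquad \mathcal E_i=B_{i0},\qquad \mathcal B_i=\tfrac12\epsilon_{ijk}B_{jk}.
\end{equation}
We choose the orientation such that the dual acts as $\f\to i\f$. The Weyl tensor commutes with the dual. It therefore acts on $\f$ as a complex symmetric traceless matrix $Q$, with $\re Q_{ij}=C_{0i0j}$. Then
\begin{equation}
\begin{gathered}
B_{\mu\nu}B^{\mu\nu}=-2\re\f^2,\qquad C^{\mu\nu\rho\sigma}B_{\mu\nu}B_{\rho\sigma}=4\re(\f\cdot Q\f),\\
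T_{00}=\tfrac12|\f|^2,\qquad T_{\langle ij\rangle}=-f_{\langle i}\bar f_{j\rangle},
\end{gathered}
\end{equation}
where $\langle ij\rangle$ is the symmetric traceless part. Collecting the terms, we obtain
\begin{equation}\label{irreducible}
\mathcal L_{\rm nm}=-G^{\mu\nu}X_{\mu\nu}-4\re(c\,\f\cdot Q\f),\qquad
X_{\mu\nu}=b\,T_{\mu\nu}+\tfrac12g_{\mu\nu}\re(\xi\f^2),
\end{equation}
where $G^{\mu\nu}$ is the Einstein tensor and
\begin{equation}\label{couplings}
\xi=\xi_1+i\xi_2=4\alpha+\beta+\tfrac23\gamma+i\left(4\zeta+\sigma+\tfrac23\lambda\right),\qquad
b=\beta+2\gamma,\qquad c=\gamma+i\lambda .
\end{equation}
These are the couplings to the Ricci scalar, the traceless Ricci tensor and the Weyl tensor.

\section{The strong coupling in flat space-time}\label{s3}

\subsection{The decoupling limit}\label{s31}

We follow the St\"uckelberg method of \cite{AGS} and write
\begin{equation}
B_{\mu\nu}=\hat B_{\mu\nu}+\frac1mF_{\mu\nu},\qquad F=dA,\qquad g_{\mu\nu}=\eta_{\mu\nu}+\frac{2}{\Mpl}h_{\mu\nu}.
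\end{equation}
At energies $E\gg m$, the field $\hat B$ carries the pseudo-scalar mode and $A$ the two vector modes. We send $m\to0$ and $\Mpl\to\infty$ with
\begin{equation}
\Lambda^3=\Mpl m^2
\end{equation}
fixed. The minimal interactions contain no inverse power of $m$, because $F$ drops out of $H$, and so they vanish. A non-minimal vertex $h^nF^k\hat B^{2-k}$, with $n\ge1$ and $k\le2$, has the coefficient $\Mpl^{-n}m^{-k}=m^{2n-k}\Lambda^{-3n}$. Only $n=1$, $k=2$ survives. Thus, to all orders in the fields,
\begin{equation}\label{DL}
\mathcal L=-h^{\mu\nu}G_{\mu\nu}[h]-\frac1{12}\hat H^2-\frac14F^2-\frac{2}{\Lambda^3}\Big[G^{\mu\nu}[h]X_{\mu\nu}+4\re(c\,\f\cdot Q[h]\f)\Big].
\end{equation}
In the rest of this section the curvatures are those of $\eta+h$ at linear order, and $\f$ and $X$ are built from $F$.

This Lagrangian also gives the leading growth of the four-point amplitudes of \eqref{action} at finite $m$. Indeed, the wave function of a KR particle of helicity $\pm1$ is $F/m+\mathcal O(m/E)$, and the most singular part of the KR propagator is $\langle FF\rangle/m^2$. Each KR leg of a vertex therefore costs at most $1/m$. The terms of order $E^6/(\Mpl^2m^4)$ need two of the cubic vertices in \eqref{DL}, and all other terms grow more slowly at fixed angle.

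\subsection{The Ricci couplings}

Let us first set $c=0$ and define $\bar h_{\mu\nu}=h_{\mu\nu}+X_{\mu\nu}/\Lambda^3$. The linearized Einstein operator is self-adjoint, so \eqref{DL} becomes
\begin{equation}\label{DLRicci}
\mathcal L=-\bar h^{\mu\nu}G_{\mu\nu}[\bar h]-\frac1{12}\hat H^2-\frac14F^2+\frac1{\Lambda^6}X^{\mu\nu}G_{\mu\nu}[X].
\end{equation}
The tensor and pseudo-scalar modes are exactly free, however large $F/\Lambda^2$ is.

The large correction to $h$ estimated in \cite{HO} is the term $-X/\Lambda^3$. It vanishes wherever the KR field does, and carries no radiation. If matter is coupled to $g$, this term gives a contact interaction between matter and the vector modes, with amplitude of order $E^4/(\Mpl m)^2$. At $E\sim\Lambda$ this is of order $m^2/\Lambda^2$, and vanishes in the limit. Therefore, the couplings $\beta$ and $\sigma$ do not make gravitational waves strongly coupled at the scale $\Lambda$, whichever frame is chosen for matter.

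\subsection{The Weyl coupling}\label{s33}

Let us now scatter a vector mode off a graviton. We use the rest frame of the incoming pair, where each particle has energy $\omega=\sqrt s/2$ and the exchanged field depends only on time. The scattering angle $\theta$ is given by $t=-s\sin^2\frac\theta2$ and $u=-s\cos^2\frac\theta2$.

Let $\bm e$ be the unit polarization vector of positive helicity along $\bm n$, so that $\bm n\times\bm e=-i\bm e$. Along $-\bm n$ it is $\bm e^*$. The free fields obey $i\dot\f={\rm curl}\,\f$ and $i\dot Q={\rm curl}\,Q$. Hence $\f$ and $Q$ annihilate only positive helicities, and $\bar\f$ and $\bar Q$ only negative ones. From $\bm{\mathcal E}=-\dot{\bm A}$ and $C_{0i0j}=-\frac12\ddot h_{ij}$ we get
\begin{equation}\label{onepart}
\langle0|\f|A^+\rangle=2i\omega\,\bm e,\qquad \langle0|Q_{ij}|h^+\rangle=\omega^2e_ie_j .
\end{equation}

An external graviton has $G_{\mu\nu}=0$, so only $c$ contributes. The exchanged vector field is purely electric, and its Lagrangian is
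\begin{equation}
\mathcal L=\tfrac12\bm{\mathcal E}^2-\bm{\mathcal E}\cdot\bm p,\qquad \bm p=\frac{16}{\Lambda^3}\re(c\,Q\f).
\end{equation}
Integrating it out leaves $-\frac12\bm p^2$. For a vector mode along $\bm n$ and a graviton along $-\bm n$, Eq.~\eqref{onepart} gives
\begin{equation}
\langle0|\bm p|A^+h^+\rangle=\frac{2ic\,s^{3/2}}{\Lambda^3}\,\bm e^*,\qquad \langle0|\bm p|A^+h^-\rangle=0 .
\end{equation}
The second relation shows that the crossed diagram vanishes for $A^+h^+\to A^+h^+$. The overlap of the incoming and outgoing polarization vectors is $\cos^2\frac\theta2$, and hence
\begin{equation}\label{compton}
\A(A^+h^+\to A^+h^+)=-\kappa\,s^3\cos^2\frac\theta2,\qquad \kappa\equiv\frac{4|c|^2}{\Mpl^2m^4}.
\end{equation}

In the expansion $\A=16\pi\sum_J(2J+1)a_Jd^J_{11}(\theta)$ this is a pure $J=1$ wave, with
\begin{equation}\label{a1}
a_1=-\frac{|c|^2s^3}{12\pi\Lambda^6}=-\frac12\left(\frac{s}{E_T^2}\right)^3 .
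\end{equation}
The unitarity bound $|\re a_1|\le\frac12$ fails above the energy \eqref{ET}. Together with \eqref{DLRicci}, we conclude that \emph{the tensor modes are strongly coupled at the scale $\Lambda$ if and only if $c\neq0$.}

\subsection{The vector modes}\label{s34}

Two vector modes scatter by exchanging a graviton. In the rest frame of the pair we may take $h_{0\mu}=0$ and $h_{ij}=\chi_{ij}+\frac13\delta_{ij}\varphi$, where $\chi_{ij}$ is traceless and both fields depend only on time. Then
\begin{equation}
R_{00}=-\tfrac12\ddot\varphi,\qquad R_{ij}=\tfrac12\ddot h_{ij},\qquad R=\ddot\varphi,\qquad Q_{ij}=-\tfrac14\ddot\chi_{ij},
\end{equation}
and the terms of \eqref{DL} that contain $h$ become
\begin{equation}
\begin{gathered}
\mathcal L=\tfrac12\dot\chi_{ij}^2-\tfrac13\dot\varphi^2+\Lambda^{-3}\big(\ddot\varphi\,Y+\ddot\chi_{ij}K_{ij}\big),\\
Y=\re(\xi\f^2)+\tfrac13b\,|\f|^2,\qquad K_{ij}=b\,f_{\langle i}\bar f_{j\rangle}+2\re\big(c\,f_{\langle i}f_{j\rangle}\big).
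\end{gathered}
\end{equation}
Integrating out the metric leaves $\Lambda^{-6}\big(\frac34\dot Y^2-\frac12\dot K_{ij}^2\big)$.

As a check, $Y$ and $K_{ij}$ are independent of $\bm{\mathcal E}$ precisely when $b=-2c$ and $\xi=-b/3$. Only then are higher time derivatives of $\bm A$ absent. This is the coupling to the double dual Riemann tensor, with $\alpha=\gamma$ and $\beta=-4\gamma$, which was singled out as the ghost-free one in \cite{HT,HMK}.

The two-particle matrix elements follow from \eqref{onepart} and $e_ie_j^*+e_i^*e_j=\delta_{ij}-n_in_j$:
\begin{equation}
Y_{++}=-\xi s,\qquad K_{++}=c\,s\,n_{\langle i}n_{j\rangle},\qquad Y_{+-}=0,\qquad K_{+-}=-b\,s\,e_ie_j .
\end{equation}
The $s$-channel diagram is $s\Lambda^{-6}\big(\frac32Y^*_{\rm out}Y_{\rm in}-K^*_{\rm out}\cdot K_{\rm in}\big)$. For ${++}\to{++}$ it equals
\[
\frac{s^3}{\Lambda^6}\left[\frac32|\xi|^2-|c|^2\left(\cos^2\theta-\frac13\right)\right],
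\]
and for ${+-}\to{+-}$ it equals $-b^2su^2/\Lambda^6$. Crossing the latter gives the two remaining diagrams for ${++}\to{++}$, which add up to $-b^2s^2(t+u)/\Lambda^6=b^2s^3/\Lambda^6$. Thus\footnote{The terms with $c$ here and in \eqref{compton} have the same form as for a photon coupled to the Weyl tensor. For that theory see e.g.\ \cite{HMRV}.}
\begin{equation}\label{VV}
\A(A^+A^+\to A^+A^+)=\frac{s^3}{\Lambda^6}\left[\frac32|\xi|^2+b^2-\frac23|c|^2P_2(\cos\theta)\right].
\end{equation}

The Ricci couplings add with the same sign, and the Weyl coupling sits in a different partial wave. Therefore, \emph{no tuning of the six couplings avoids the strong coupling of the vector modes, unless $\mathcal L_{\rm nm}$ vanishes identically.} With the normalization $\A=32\pi\sum_J(2J+1)a_JP_J$ for identical particles, the bound on the $J=0$ wave fails above
\begin{equation}\label{EV}
E_V=\left(\frac{32\pi}{3|\xi|^2+2b^2}\right)^{1/6}\left(\Mpl m^2\right)^{1/3}.
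\end{equation}

\section{Mode propagation in curved backgrounds}\label{s4}

We now return to finite $m$, and consider backgrounds on which the KR field vanishes.

\subsection{The cosmological runaway}

For the metric $ds^2=a^2(-d\tau^2+d\bm x^2)$ we have $Q=0$ and $R^{\mu\nu}T_{\mu\nu}=-\dot H|\f|^2$. Here $H$ is the Hubble rate, and dots and primes refer to cosmic and conformal time. The terms without derivatives of $B$ are $\frac12m_t^2\bm{\mathcal E}^2-\frac12m_s^2\bm{\mathcal B}^2-\xi_2R\,\bm{\mathcal E}\cdot\bm{\mathcal B}$, with\footnote{The $\beta$-dependence of $m_t^2$ differs from that printed in \cite{HO}. Eq.~\eqref{masses} gives $m_t=m_s$ in de Sitter space, as its symmetry requires. For the double dual coupling it reproduces the sound speed found in \cite{HMK}.}
\begin{equation}\label{masses}
m_t^2=m^2+\xi_1R+2b\dot H,\qquad m_s^2=m^2+\xi_1R-2b\dot H .
\end{equation}

We reduce the vector sector as in \cite{HO}. With transverse $B_{0i}=C_i$ and $B_{ij}=\partial_iV_j-\partial_jV_i$, a real mode of comoving momentum $k$ and helicity $\pm$ has the Lagrangian
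\begin{equation}
L=\frac{k^2}{2a^2}(V'-C)^2+\frac12m_t^2C^2-\frac12m_s^2k^2V^2\pm\xi_2R\,k\,CV .
\end{equation}
We eliminate $C$ and define $D=k^2+a^2m_t^2$, $z^2=k^2m_t^2/D$ and $v=zV$. Then $v''+\omega_\pm^2v=0$, with
\begin{equation}\label{omega}
\omega_\pm^2=\frac{m_s^2}{m_t^2}D+\frac{a^2\xi_2^2R^2}{m_t^2}\pm\frac{kD}{m_t^2}\left(\frac{\xi_2R}{D}\right)'-\frac{z''}{z}.
\end{equation}
At large $k$ the first term dominates. The runaway therefore occurs exactly when
\begin{equation}\label{FLRWrunaway}
2|b\dot H|>|m^2+\xi_1R| .
\end{equation}
It never occurs in de Sitter space, and it occurs in the radiation era when $4|b|H^2>m^2$. For $\beta=-2\gamma$ it is absent for every expansion history, even though the Riemann coupling is present.

\subsection{The parity-violating instability}

Let us keep only the parity-violating couplings, so that $m_t=m_s=m$. These cause no tachyonic instability in de Sitter space \cite{HO}. In the radiation era $R=0$, and they drop out of \eqref{omega}.

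In the matter era $a\propto\tau^2$, $aH=2/\tau$, and
\begin{equation}
\Theta\equiv\frac{|\xi_2|R}{m^2}=\frac{3|\xi_2|H^2}{m^2}\propto\tau^{-6}.
\end{equation}
With $y=a^2m^2/D\in(0,1)$, one of the two helicities has
\begin{equation}\label{omegaMD}
\omega^2=k^2-k\,aH\Theta\,(3+2y)+a^2m^2+a^2m^2\Theta^2+a^2H^2\left(\tfrac32y-3y^2\right).
\end{equation}
The last bracket is at most $\frac3{16}$.

Suppose that $H_0\ge3m$ and $\Theta_0\ge2$ at some time $\tau_0$. We take $k=\frac34a_0H_0\Theta_0$ and $\tau_0\le\tau\le1.1\,\tau_0$. Since $1.1^7<2$, we can bound \eqref{omegaMD} term by term:
\begin{equation}
\frac{\omega^2}{(a_0H_0\Theta_0)^2}\le\frac9{16}-\frac98+\frac{1.1^4}{36}+\frac19+\frac3{64}<-0.36 .
\end{equation}
The solution with $v(\tau_0)=1$ and $v'(\tau_0)=0$ thus satisfies $v''\ge\Gamma^2v$, with $\Gamma=0.6\,a_0H_0\Theta_0$. It follows that $v\ge\cosh\Gamma(\tau-\tau_0)$, and so
\begin{equation}\label{growth}
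v(1.1\,\tau_0)\ge\cosh\left(0.36\,|\xi_2|\frac{H_0^2}{m^2}\right).
\end{equation}

Therefore, \emph{for any $\xi_2\neq0$ and sufficiently large $H/m$, one helicity grows exponentially within a fraction of a Hubble time in the matter era.} At fixed $H_0/m$ and small enough $m/\Mpl$, the unstable momentum lies far below \eqref{ET} and \eqref{EV}. The mechanism is that of a photon coupled to a rolling pseudo-scalar \cite{GFC}, whose role is played here by $\xi_2R/m^2$. It is inactive in de Sitter space because $R$ is constant there.

\subsection{The runaway outside black holes}\label{s43}

On a Ricci-flat background only $c$ matters. The terms without derivatives of $B$ are
\begin{equation}\label{medium}
-\tfrac14B^{\mu\nu}(\mathcal MB)_{\mu\nu}\equiv\tfrac12\re\big[\f\cdot(m^2-8cQ)\f\big].
\end{equation}
The field equation $\nabla^\rho H_{\rho\mu\nu}=(\mathcal MB)_{\mu\nu}$ implies $\nabla^\mu(\mathcal MB)_{\mu\nu}=0$. Together with $dB=H$ and $dH=0$, these equations form a first-order system whose principal part splits in two. The block acting on $H$ describes the pseudo-scalar mode, which propagates on the light cone. The block acting on $B$ is Maxwell's theory with the Lagrangian \eqref{medium}. The large-$k$ dispersion relation of the vector modes thus follows by setting $B=dA$ and freezing the coefficients.

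For a Kerr black hole of mass $M$ and rotation parameter $\ell$, the principal frame has
\begin{equation}
Q={\rm diag}(\Psi,\Psi,-2\Psi),\qquad \Psi=\frac{GM}{(r-i\ell\cos\vartheta)^3},
\end{equation}
where the third axis is radial. We define
\begin{equation}
\mu_\perp=m^2-8\re(c\Psi),\qquad \mu_\parallel=m^2+16\re(c\Psi),\qquad \delta=24\,{\rm Im}(c\Psi).
\end{equation}
For a wave along the first axis, up to a total derivative, \eqref{medium} reads
\begin{equation}
\tfrac12\big[\mu_\perp\dot A_2^2-\mu_\parallel(\partial_1A_2)^2\big]+\tfrac12\big[\mu_\parallel\dot A_3^2-\mu_\perp(\partial_1A_3)^2\big]+\delta\,\dot A_3\,\partial_1A_2 .
\end{equation}
The squared speeds $c_s^2=\omega^2/k^2$ then solve
\begin{equation}
\mu_\perp\mu_\parallel\,(c_s^4+1)=\big(\mu_\perp^2+\mu_\parallel^2+\delta^2\big)c_s^2 .
\end{equation}
Boosts along the third axis and rotations about it leave $Q$ invariant, so a general wave obeys $\omega^2=k_3^2+c_s^2k_\perp^2$. Since $\mu_\perp^2+\mu_\parallel^2+\delta^2\ge2|\mu_\perp\mu_\parallel|$, both roots are real and have the sign of $\mu_\perp\mu_\parallel$. The runaway occurs exactly where
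\begin{equation}\label{Kerr}
\re(c\Psi)>\frac{m^2}{8}\qquad\text{or}\qquad\re(c\Psi)<-\frac{m^2}{16}.
\end{equation}

For a Schwarzschild black hole of radius $r_h$, this region extends outside the horizon if $m^2r_h^2<\max(4\gamma,-8\gamma)$. If $\gamma=0$, then $\re(c\Psi)=-\lambda\,{\rm Im}\,\Psi$. This is non-zero near a rotating hole, and scales as $(GM)^{-2}$ at fixed $\ell/GM$ and $r/GM$.

Therefore, \emph{the Kerr exteriors are all free of the runaway if and only if $c=0$.} In particular, the parity-violating coupling $\lambda$ does cause a runaway. The analogous stability problem for vector fields with parity-preserving couplings was studied in \cite{BDHT,CGS}.

\section{Disformal couplings and other local completions}\label{s5}

\subsection{The disformal frame}\label{s51}

The transformations proposed in \cite{HellProca,HO} can be extended to absorb all of $\xi$ and $b$, including the parts that come from the Riemann couplings. Let $S_W$ be the action \eqref{action} with $\xi=b=0$, and define
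\begin{equation}
\bar g_{\mu\nu}=g_{\mu\nu}+\frac{2}{\Mpl^2}X_{\mu\nu}.
\end{equation}
This map is algebraic, and is invertible for small $B/\Mpl$. Under it, the first variation of the Einstein-Hilbert term is $-G^{\mu\nu}X_{\mu\nu}$. Comparing with \eqref{irreducible}, we get
\begin{equation}
S_W[\bar g,B]=S[g,B]+\mathcal O(B^4),
\end{equation}
where the remainder is local. Quartic vertices cannot appear in a tree diagram with only two external KR particles. Hence such amplitudes, with any number of gravitons, are independent of $\xi$ and $b$ also at finite $m$.

Let us adopt $S_W[\bar g,B]$ as the action, and couple matter to $\bar g$. The cosmological instabilities \eqref{FLRWrunaway} and \eqref{growth} then disappear for all six couplings. If $c=0$, the result is exactly the minimally coupled theory, which has five degrees of freedom and is weakly coupled up to $\Mpl$.

If $c\neq0$, the amplitude \eqref{compton} remains. So does the runaway \eqref{Kerr}, because neither disformal terms nor self-interactions change the linearized KR equation in vacuum. This raises the question: \emph{can any other local modification remove the strong coupling of the tensor modes?}

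\subsection{The no-go theorem}\label{s52}

We call a generally covariant theory with a Minkowski vacuum a \emph{local completion} of \eqref{action} if it has the following properties.
\begin{enumerate}
\item[(i)] Besides the graviton and the KR particle, finitely many particles are exchanged in graviton--KR scattering at tree level. They have positive norm and masses $M_n>0$ with $M_n\neq m$. Their spins and couplings are arbitrary.
\item[(ii)] The Lagrangian is real, and each vertex has finitely many derivatives.
\item[(iii)] The on-shell three-point amplitudes $hhh$, $hhB$ and $hBB$ are those of \eqref{action}.
\end{enumerate}
Condition (iii) states that the Weyl coupling has been kept. It allows all local field redefinitions, all self-interactions, all terms quadratic both in $B$ and in the curvature, and any choice of frame for matter. Throughout this subsection $m$ and $\Mpl$ are finite.

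\paragraph{The polarizations.}
We consider the process $B(p_1)\,h^+(p_2)\to B(p_3)\,h^+(p_4)$, with $s=-(p_1+p_2)^2$, $t=-(p_1-p_3)^2$ and $s+t+u=2m^2$. The KR wave function is $\varepsilon_{\mu\nu\rho\sigma}p^\rho\epsilon^\sigma/m$. We build the unit vectors $\epsilon$ from the spinors of the gravitons:
\begin{equation}\label{pol}
\epsilon_1^\mu=\frac{\langle4|\gamma^\mu\slashed p_1|4\rangle}{\sqrt2\,(m^2-u)},\qquad
\epsilon_3^{*\mu}=\frac{[2|\slashed p_3\gamma^\mu|2]}{\sqrt2\,(m^2-u)}.
\end{equation}
These are the states of positive helicity defined with the null reference vectors $p_4$ and $p_2$. At high energy and fixed angle they tend to the states $A^+$ of Section~\ref{s33}. In the forward direction, $p_4=p_2$, the final state coincides with the initial one.

Let us multiply the tree amplitude by $(m^2-u)^2$ and by its propagator denominators. The result is a polynomial in $p_1$ and in the graviton spinors. This is the usual statement of locality in spinor variables \cite{AHH}: the only other denominators come from the graviton polarizations, and these depend on reference spinors which drop out by gauge invariance.

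Lorentz-invariant polynomials in these variables are generated by $\langle24\rangle$, $[24]$ and $\langle i|\slashed p_1|j]$, with $i,j\in\{2,4\}$. The graviton helicities and \eqref{pol} require each monomial to have six more factors $|2]$ than $|2\rangle$, and six more factors $|4\rangle$ than $|4]$. Consequently $\langle24\rangle$ and $[24]$ occur equally often, while $\langle4|\slashed p_1|2]$ has six more powers than $\langle2|\slashed p_1|4]$. Each monomial is thus $\langle4|\slashed p_1|2]^6$ times a polynomial in $s$ and $t$.

For scattering in the $xz$-plane the spinors can be chosen real, and $\langle4|\slashed p_1|2]^2=m^4-su$. Hence
\begin{equation}\label{W}
\A=\frac{(m^4-su)^3}{(m^2-u)^2}\,W(s,t),
\end{equation}
where $W$ is rational and has no poles other than those of the propagators.

\paragraph{The poles.}
Let $W_0$ be this function for the action \eqref{action}. By (iii), the poles due to graviton and KR exchange cancel in $W-W_0$.

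On a pole due to a new particle, the residue is a sum of products of two on-shell three-point amplitudes, each of which is gauge invariant. Let $k$ be the momentum of a graviton in one of them, and $q$ the other external momentum at the same vertex. We may choose the polarization vector of this graviton proportional to $[k|\gamma^\mu\slashed q|k]/(k\cdot q)$, or to its conjugate. On the pole, $2|k\cdot q|$ equals $|M_n^2-m^2|$ or $M_n^2$, which is a non-zero constant by (i). The residue is therefore a polynomial. Subtracting the poles leaves a rational function without singularities, and so
\begin{equation}\label{poles}
W=W_0+\sum_n\left[\frac{r_n(t)}{M_n^2-s}+\frac{\hat r_n(t)}{M_n^2-u}+\frac{\check r_n(s)}{M_n^2-t}\right]+P(s,t),
\end{equation}
with polynomials $r_n$, $\hat r_n$, $\check r_n$ and $P$.

At $t=0$ the initial and final states coincide. The momenta at $s=M_n^2$ are real, with negative graviton energy if $M_n<m$. By (ii), the two three-point amplitudes are then complex conjugates of each other. Since the new particles have positive norm, the coefficient of $1/(M_n^2-s)$ in $\A$ is a sum of squared moduli. The prefactor in \eqref{W} equals $(M_n^2-m^2)^4>0$ at this point. Thus
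\begin{equation}\label{positive}
r_n(0)\ge0 .
\end{equation}

\paragraph{The high-energy limit.}
We set $t=xs$, with $-1<x<0$ fixed, and expand $W=\sum_k w_k(x)s^k$ at large $s$. The prefactor in \eqref{W} behaves as $s^4(1+x)$. If some $w_k$ with $k\ge0$ is non-zero, then $|\A|/s^3\to\infty$ for generic $x$. Otherwise
\begin{equation}
\lim_{s\to\infty}\frac{\A}{s^3}=\phi(x)\equiv(1+x)\,w_{-1}(x).
\end{equation}

According to \eqref{compton}, $W_0$ contributes $-\kappa$ to $w_{-1}$. The polynomial $P$ contributes nothing. Expanding the geometric series, the pole terms contribute
\begin{equation}
\frac{t^j}{M^2-s}\ \to\ -(M^2x)^j,\qquad
\frac{t^j}{M^2-u}\ \to\ \frac{\big[(2m^2-M^2)x\big]^j}{(1+x)^{j+1}},\qquad
\frac{s^j}{M^2-t}\ \to\ -\frac{M^{2j}}{x^{j+1}} .
\end{equation}
The three channels therefore give functions of three different kinds:
\begin{equation}
w_{-1}(x)=-\Pi(x)+U\!\left(\frac1{1+x}\right)+Z\!\left(\frac1x\right),\qquad \Pi(x)=\kappa+\sum_nr_n(M_n^2x),
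\end{equation}
where $U$ and $Z$ are polynomials without a constant term.

If $\phi$ is bounded on $(-1,0)$, then $Z=0$ and $U$ is linear. In that case $\phi(x)=U_1-(1+x)\Pi(x)$ for some constant $U_1$, and \eqref{positive} gives
\begin{equation}
\phi(-1)-\phi(0)=\Pi(0)\ge\kappa .
\end{equation}
At least one of $|\phi(-1)|$ and $|\phi(0)|$ is thus no smaller than $\kappa/2$.

Collecting the cases, we have proven the following. \emph{In every local completion of \eqref{action}, the tree-level graviton--KR amplitude with the polarizations \eqref{pol} satisfies}
\begin{equation}\label{nogo}
\boxed{\ \sup_{-1<x<0}\ \lim_{s\to\infty}\frac{|\A(s,t=xs)|}{s^3}\ \ge\ \frac{2\,(\gamma^2+\lambda^2)}{\Mpl^2m^4}\ }
\end{equation}
\emph{where the left-hand side may be infinite.}

For the action \eqref{action} itself, the left-hand side is twice the right-hand side. The constant is optimal among amplitudes of the form \eqref{poles}, since a single $u$-channel pole with $\hat r=\kappa/2$ gives equality.

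\subsection{The bound at finite energy}\label{s53}

Eq.~\eqref{nogo} is an asymptotic statement. One could still try to tune higher-derivative terms so that they cancel the growth over a finite range of energies. Let us bound the possible gain for completions that add no particles, and in which the limit of Section~\ref{s31} exists.

In this limit \eqref{W} and \eqref{poles} give $\A=\kappa s^2u-s^3uP(s,t)$. Let $N\ge3$ be the degree of this polynomial. The $J=1$ wave is a polynomial in $s$ of degree at most $N$, and its lowest term is fixed by \eqref{a1}:
\begin{equation}
2\re a_1(s)=-\frac{s^3}{E_T^6}+\mathcal O(s^4).
\end{equation}

Suppose that $|2\re a_1|\le1$ for $0\le s\le E_*^2$. V.~A.~Markov's inequality \cite{Markov} states that a real polynomial $p$ of degree at most $N$, with $|p|\le1$ on $[-1,1]$, obeys $|p'''|\le N^2(N^2-1)(N^2-4)/15$ there. Rescaling the interval and evaluating at $s=0$, we find
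\begin{equation}\label{markov}
\frac{6}{E_T^6}\le\left(\frac{2}{E_*^2}\right)^3\frac{N^6}{15},\qquad\text{that is,}\qquad E_*\le\left(\frac4{45}\right)^{1/6}N\,E_T .
\end{equation}
Therefore, at any fixed order in derivatives, no tuning can raise the strong coupling scale parametrically above $(\Mpl m^2/|c|)^{1/3}$.

\section{Discussion}\label{s6}

We have found that the following four properties of the non-minimally coupled KR field are equivalent:
\begin{itemize}
\item The Weyl coupling vanishes, $\gamma=\lambda=0$.
\item The tensor modes are free at the scale $(\Mpl m^2)^{1/3}$.
\item No Kerr exterior has a runaway mode.
\item Some local completion has a graviton--KR amplitude that grows more slowly than $E^6$.
\end{itemize}
This proves the expectation of \cite{HO} that the Riemann couplings have no local remedy, for a class of theories much wider than disformal transformations. The coupling to the double dual Riemann tensor has $c=\gamma\neq0$. The one combination that avoids additional degrees of freedom \cite{HT,HMK} is thus among those whose strong coupling cannot be cured.

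Our results also change the picture of \cite{HO} in three respects. The Ricci tensor couplings do not make gravitational waves strongly coupled at the scale $\Lambda$. The cosmological runaway caused by $\gamma$ can be removed by a local transformation. Finally, the parity-violating couplings are not harmless: they cause a tachyonic instability in the matter era, and $\lambda$ causes a runaway near small rotating black holes.

The no-go theorem holds at tree level and assumes a finite spectrum. It does not restrict Weyl couplings generated by loops or by infinite towers of states. We have not treated the exchange of new particles that are massless or degenerate with the KR particle, and the finite-energy bound \eqref{markov} assumes that no particles are added. Terms non-linear in the curvature could also modify the condition \eqref{Kerr}.

The scale $E_T$ is only an upper bound on the range of validity of perturbation theory. The causality arguments of \cite{CEMZ}, applied to the vector modes, suggest new physics already at energies of order $m/\sqrt{|c|}$. It would be interesting to derive such a bound at finite mass from the amplitude \eqref{W}.

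\end{document}
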